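\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{{\cal C}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Sq}{{\cal S}}
\newcommand{\R}{{\bf R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}
\title{The Classical Limits of a Quantum System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One quantum theory may have several classical descriptions. Isidro proposed to obtain them by {\it dequantisation}, and gave complex projective spaces and their complex submanifolds as examples. We classify dequantisations, dynamics included. Given a Hamiltonian operator with discrete spectrum, we determine which classical Hamiltonian systems embed in its space of states as a complete family of nonstationary coherent states, with exactly the right symplectic form and energy. Once the Hilbert space has dimension at least $5n+7$, where $n$ is the number of classical degrees of freedom, there are just three conditions: a count of states, the Berezin--Lieb inequalities, and a topological min--max condition. We also show that every compact prequantisable symplectic manifold has coherent states that are exactly symplectic, resolve the identity exactly against the Liouville measure, and obey the correspondence principle as $\hbar\to0$.
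\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

\subsection{Motivation}

Dualities in string theory suggest that a quantum theory need not have a unique classical limit \cite{VAFA}. Working in the geometric formulation of quantum mechanics \cite{AS}, Isidro \cite{ISIDRO} proposed to start from the quantum phase space $\Q$ and look for symplectic manifolds $\C$ whose quantisation returns the theory on $\Q$. In his examples $\C$ is ${\bf CP}^n$ or a complex submanifold of it. It sits inside $\Q$, and classical functions are restrictions of expectation values. This leaves a basic question open: given the quantum system, which classical systems occur?

Quantisation by means of a submanifold of $\Q$ is the coherent--state method of Klauder and Berezin \cite{KLAUDER, BEREZIN}; general formulations are given in refs. \cite{ODZ, LACKMAN}. It calls for an embedding that is symplectic and that resolves the identity against the Liouville measure. Symplectic embeddings of compact prequantisable manifolds always exist \cite{TISCHLER, GROMOV}. The two properties hold together for suitable homogeneous spaces \cite{PERELOMOV} and for balanced holomorphic embeddings \cite{CGR, DONALDSON}, but the latter are obstructed by Chow stability \cite{ZHANG}. On a general compact prequantisable manifold, the Kodaira maps of refs. \cite{BU, MM} have the two properties only asymptotically, as $\hbar\to0$.

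A Hamiltonian brings a further constraint, the Berezin--Lieb inequality \cite{BEREZINSYM, LIEB}. Its discrete analogue, in which an orthonormal basis replaces the coherent states, has a converse: the Schur--Horn theorem, extended to unbounded operators in ref. \cite{BJS}. We prove a converse for symplectic families of coherent states.

\subsection{Summary}

Let $\hat H$ have eigenvalues $E_0\le E_1\le\dots$, and let $(\C,\omega,h)$ be a classical system with Liouville measure $\mu$. Theorem \ref{main} states that the second is a dequantisation of the first precisely when three conditions hold. The volume of $\C$ must equal the number of quantum states, and the mean energies must agree if that number is finite. The inequalities
\[
\int_\C (E-h)_+\,\dd\mu<\sum_j(E-E_j)_+
\]
must hold for $E$ strictly between the ends of the spectrum. Finally, a prequantum line bundle must exist and be generated by few enough sections where $h$ is close to an end of the spectrum.

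No complex structure, symmetry or semiclassical approximation is involved. For instance, every connected prequantisable manifold of infinite volume, in every dimension, is the phase space of a dequantisation of the one--dimensional harmonic oscillator. Theorem \ref{semi} treats the limit $\hbar\to0$. It makes the two asymptotic properties of the Kodaira maps exact, with no stability assumption.

\subsection{Outline}

Section \ref{setting} fixes the setting. Section \ref{class} defines dequantisation and proves the classification. Examples and the limit $\hbar\to0$ occupy section \ref{exam}. Section \ref{phys} discusses the meaning and the scope of the results. Four technical lemmas are proved in section \ref{math}.

\section{The geometric setting}\label{setting}

\subsection{Quantum and classical systems}

A {\it quantum system} is a separable Hilbert space $\Hs$ of dimension $N\le\infty$, together with a self--adjoint operator $\hat H$ that has an orthonormal eigenbasis $|j\rangle$, $0\le j<N$. The eigenvalues are $E_0\le E_1\le\dots$, and $E_j\to\infty$ if $N=\infty$. We call the indices $j$ {\it levels} and put $E_{\rm top}=\sup_j E_j$. The space of rays $\Q$ carries the symplectic form
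\[
\omega_\Q=\hbar\,\dd\im\langle\psi,\dd\psi\rangle,\qquad \|\psi\|=1.
\]

A {\it classical system} is a connected symplectic manifold $(\C,\omega)$ of dimension $2n\ge2$, without boundary, together with a smooth nonconstant function $h$ whose sublevel sets $\{h\le E\}$ are compact. We fix a positive constant multiple $\mu$ of the Liouville measure. For $N=\infty$ the usual choice is $\omega^n/(n!\,(2\pi\hbar)^n)$. For $N<\infty$ the constant will be dictated by $\mu(\C)=N$. Our sign conventions are $i_{X_f}\omega=\dd f$ and $\{f,g\}=\omega(X_f,X_g)$.

A {\it prequantum bundle} is a Hermitian line bundle $L\to\C$ with a unitary connection $\nabla$ of curvature $-\ii\omega/\hbar$. One exists exactly when $[\omega/2\pi\hbar]$ is integral, and $\C$ is then called {\it prequantisable}.

\subsection{Maps to quantum phase space as families of sections}\label{dict}

Let $s_j$, $0\le j<N$, be smooth sections of a prequantum bundle, with locally finite supports and $\sum_j|s_j|^2=1$. Their components $\psi_j$ in a local unit frame define a smooth map
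\begin{equation}
\Phi:\C\to\Q,\qquad \Phi(x)=\Big[\sum_j\psi_j(x)|j\rangle\Big].
\label{map}
\end{equation}
The {\it current} of the family is the one--form $\sum_j\im(\bar s_j\nabla s_j)$. In the frame we have $\nabla=\dd-\ii a$ with $\hbar\,\dd a=\omega$, so the current equals $\im\langle\psi,\dd\psi\rangle-a$. Therefore
\begin{equation}
\sum_j\im(\bar s_j\nabla s_j)=0\quad\Longrightarrow\quad\Phi^*\omega_\Q=\omega.
\label{current}
\end{equation}
Conversely, suppose $\Phi^*\omega_\Q=\omega$. Then the dual of the tautological bundle pulls back to a prequantum bundle, and the functionals $\langle j|$ pull back to sections $s_j$ that represent $\Phi$ as in eqn. (\ref{map}).

\section{Classifying the classical limits}\label{class}

\subsection{Definition of dequantisation}

Given $\Phi:\C\to\Q$, let $\Pi_x$ be the projector onto $\Phi(x)$, and let $\langle F\rangle_x$ be the expectation value of $F$ in that state. A {\it dequantisation} of $(\Hs,\hat H)$ to $(\C,\omega,h)$ is a smooth embedding $\Phi:\C\to\Q$ with closed image such that:
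\begin{itemize}
\item[(D1)] $\Phi^*\omega_\Q=\omega$;
\item[(D2)] $\langle\hat H\rangle_x=h(x)$ for all $x$;
\item[(D3)] $\int_\C\Pi_x\,\dd\mu(x)={\bf 1}$ in the weak sense;
\item[(D4)] a bounded operator $F$ with $\langle F\rangle_x=0$ for all $x$ is zero;
\item[(D5)] no $\Phi(x)$ is an eigenstate of $\hat H$.
\end{itemize}

Conditions (D1) and (D2) are the prescriptions of sections 3.1 and 3.4 of ref. \cite{ISIDRO}. Conditions (D3) and (D4) express, in Berezin's sense, the demand that quantisation return the original theory; they are the overcompleteness and separation axioms of ref. \cite{LACKMAN}. Indeed, (D3) says that $|j\rangle\mapsto\bar s_j$ identifies $\Hs$ isometrically with a space of square--integrable sections over $\C$, and (D4) says that an observable is determined by its classical function. Condition (D5) is a nondegeneracy condition. Its effect is examined in section \ref{phys}.

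\subsection{The classification}\label{state}

\begin{theorem}\label{main}
Let $5n+7\le N\le\infty$. A dequantisation of $(\Hs,\hat H)$ to $(\C,\omega,h)$ exists if and only if the following conditions hold.
\begin{itemize}
\item[\rm(C1)] $\mu(\C)=N$. If $N<\infty$, also $\int_\C h\,\dd\mu=\Tr\hat H$.
\item[\rm(C2)] For every $E$ with $E_0<E<E_{\rm top}$,
\[
\int_\C(E-h)_+\,\dd\mu<\sum_j(E-E_j)_+.
\]
\item[\rm(C3)] Some prequantum bundle has continuous sections $\sigma_j$, $0\le j<N$, such that for every $x\in\C$ there are levels $i,l$ with
\[
E_i<h(x)<E_l,\qquad \sigma_i(x)\ne0,\qquad\sigma_l(x)\ne0.
\]
\end{itemize}
\end{theorem}

We first put (C3) in a convenient form. By transversality, finitely many continuous sections can be approximated by smooth ones, each vanishing on a submanifold of codimension two, such that no $n+1$ of them have a common zero. Call such sections {\it generic}.

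If $N<\infty$, (C3) makes $h$ bounded, so $\C$ is compact. Then (C3) is stable under uniform approximation, and we may take all the $\sigma_j$ generic.

If $N=\infty$, then on the compact set $\{h\le E_n\}$ the lower index $i$ is less than $n$. We may thus take $\sigma_0,\dots,\sigma_n$ generic, and redefine the other sections by $\sigma_{j+n+1}=\sigma_j$. An upper index $l$ then exists everywhere, and a lower index exists wherever $h>E_n$.

In particular, (C3) holds on any prequantisable manifold as soon as
\begin{equation}
E_n<h<E_{N-1-n},
\label{easy}
\end{equation}
the upper bound being omitted when $N=\infty$.

\subsection{Necessity of the conditions}\label{nec}

Let $\Phi$ be a dequantisation, with sections $s_j$, and put $p_j=|s_j|^2$. Then
\begin{equation}
\sum_jp_j=1,\qquad\sum_jE_jp_j=h,
\label{point}
\end{equation}
and $\int p_j\,\dd\mu=1$ by (D3). Integrating eqn. (\ref{point}) gives (C1). Also by eqn. (\ref{point}),
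\begin{equation}
\sum_jp_j(E-E_j)_+-(E-h)_+=\min\Big\{\sum_jp_j(E-E_j)_+,\ \sum_jp_j(E_j-E)_+\Big\}.
\label{jensen}
\end{equation}
Integration gives the weak form of (C2), which is the Berezin--Lieb inequality. Suppose equality held for some $E$ with $E_0<E<E_l$. The continuous function (\ref{jensen}) would vanish identically, and so would $p_0p_l$. Then $F=|0\rangle\langle l|$ would violate (D4). This proves (C2). By (D5), the energy distribution of $\Phi(x)$ has mass strictly on both sides of its mean. So (C3) holds with $\sigma_j=s_j$.

\subsection{Construction of the amplitudes}\label{ampl}

Now assume (C1)--(C3), with the $\sigma_j$ chosen as in section \ref{state}. The union $Z$ of their zero sets is closed and null, and at least $K=4n+7$ of them are nonzero at each point. We construct first the amplitudes $|s_j|^2$ and then the phases. This order of steps, and the use of phases to obtain orthogonality, are borrowed from the construction of orbitals with given density and current \cite{HARRIMAN, LS}.

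The amplitudes need smooth square roots. Let $\Sq$ be the class of smooth functions $f\ge0$ that satisfy, locally, a bound $|\partial^\gamma f|\le c_{\gamma\delta}f^{1-\delta}$ for every multi--index $\gamma$ and every $\delta\in(0,1)$.

\begin{lemma}\label{root}
The class $\Sq$ contains all positive smooth functions. It is closed under products, locally finite sums and pullback by smooth maps. Cutoff functions and partitions of unity can be chosen in $\Sq$. If $f\in\Sq$, then $\sqrt f$ is smooth.
\end{lemma}

A {\it profile} is a family of functions $p_j\in\Sq$ with locally finite supports that satisfies eqn. (\ref{point}), such that each $p_j$ is supported in $\{\sigma_j\ne0\}$ and tends to zero at infinity. Level $j$ is {\it active} at $x$ if $p_j(x)>0$.

\medskip\noindent{\it A first profile.}
For each $J<N$ choose a regular point $y_J\notin Z$ of $h$. We take these points distinct and, if $N=\infty$, tending to infinity. This is possible because $h$ is nonconstant, and unbounded when $\mu(\C)=\infty$.

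For each $x$ choose a finite set $A_x$ of at least $K$ levels $j$ with $\sigma_j(x)\ne0$, containing a pair $i,l$ as in (C3). For $x=y_J$ let it also contain $0,\dots,J$. Give the levels of $A_x\setminus\{i,l\}$ a small positive constant weight, and solve eqn. (\ref{point}) for the weights of $i$ and $l$. These are smooth and positive on a neighbourhood $O_x$ of $x$. Shrink $O_x$ so that $|h-h(x)|<1$ on it and no $\sigma_j$, $j\in A_x$, vanishes on it.

If $N=\infty$, take $i$ as large as possible and the constant weights below $1/(1+i)$. By the periodicity of the $\sigma_j$, we have $i\to\infty$ as $x\to\infty$. So the weight of any fixed level tends to zero.

Glue these local weights by a partition of unity in $\Sq$ that includes, for each $J$, a function supported in $O_{y_J}$ and positive at $y_J$. We obtain a profile $q$ such that
\begin{itemize}
\item[(P)] at each point at least $K$ levels are active, not all of the same energy, and the levels $0,\dots,J$ are all active at $y_J$.
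\end{itemize}

\medskip\noindent{\it Normalisation.}
To arrange $\int p_j\,\dd\mu=1$ we use a locally finite version of Strassen's martingale coupling theorem \cite{STRASSEN}. For a measure $m$ on $\R$ write $U_m(E)=\int(E-t)_+\,\dd m(t)$.

\begin{lemma}\label{couple}
Let $m$ and $\nu$ be purely atomic positive measures on $\R$, each with finitely many atoms in every half--line $(-\infty,E]$, and let $U_m\le U_\nu$. Assume either that both have finite support, with equal masses and equal first moments, or that both have infinite mass. Then there is a matrix $\pi(e,E)\ge0$, indexed by the atoms of $m$ and $\nu$, with finitely many nonzero entries in each row and each column, such that
\[
\sum_E\pi(e,E)=m\{e\},\qquad\sum_e\pi(e,E)=\nu\{E\},\qquad\sum_E\pi(e,E)(E-e)=0.
\]
\end{lemma}

Choose a closed interval $I\subset(E_0,E_{\rm top})$, unbounded above if $N=\infty$, whose interior contains $h(\C)$. By (C2), the continuous function
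\[
D_0(E)=\sum_j(E-E_j)_+-\int(E-h)_+\,\dd\mu
\]
is positive on $I$. Let $G(x,E)\ge0$ be the expression (\ref{jensen}) for the profile $q$. For $x$ in a compact set it vanishes when $E$ is large. Hence $g(x)=\sup_{E\in I}G(x,E)/D_0(E)$ is locally bounded. As $Z$ is closed and null, there is $\chi\in\Sq$, vanishing near $Z$, with $0\le\chi<1$ and
\[
\int(1-\chi)(1+g)\,\dd\mu<\tfrac12.
\]
Put
\[
w_j=1-\int(1-\chi)q_j\,\dd\mu>\tfrac12,\qquad\nu=\sum_jw_j\delta_{E_j},\qquad m_0=h_*(\chi\mu).
\]
Then on $I$
\begin{equation}
U_\nu-U_{m_0}=D_0-\int(1-\chi)G\,\dd\mu\ge D_0/2.
\label{margin}
\end{equation}

Next we discretise $m_0$. Cover $h(\C)$ by a locally finite family of intervals $(a_r,b_r)\subset I$ of length at most one, with a subordinate partition of unity $\rho_r\in\Sq$. Attach the labels $a_r$ and $b_r$, respectively, to the functions
\[
\chi\,\rho_r(h)\,\frac{b_r-h}{b_r-a_r},\qquad\chi\,\rho_r(h)\,\frac{h-a_r}{b_r-a_r}.
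\]
Let $f_e$ be the sum of those with label $e$, and discard the labels with $f_e=0$. The $f_e$ lie in $\Sq$ and have compact, locally finite supports that miss $Z$. They satisfy $\sum f_e=\chi$ and $\sum ef_e=\chi h$. Put $m=\sum_e(\int f_e\,\dd\mu)\,\delta_e$.

The function $t\mapsto(E-t)_+$ is affine on each interval that does not contain $E$. So $U_m(E)-U_{m_0}(E)$ is at most $\mu\{h\le E+1\}$ times the greatest length of an interval containing $E$. Choose the intervals so short that this is at most $D_0(E)/2$ on $I$. By eqn. (\ref{margin}), $U_m\le U_\nu$ on $I$. To the left of $I$ we have $U_m=0$.

If $N=\infty$, both $m$ and $\nu$ have infinite mass. If $N<\infty$, they have equal masses and first moments by (C1), and to the right of $I$ we have $U_\nu-U_m=\int(t-E)_+\,\dd\nu\ge0$. In both cases lemma \ref{couple} applies.

Share each $\pi(e,E)$ among the levels of energy $E$ in proportion to the $w_j$. Call the shares $\pi_{ej}$, and set
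\[
p_j=(1-\chi)q_j+\sum_e\frac{\pi_{ej}}{m\{e\}}\,f_e.
\]
The identities of lemma \ref{couple} give eqn. (\ref{point}) and $\int p_j\,\dd\mu=1$. Finiteness of the rows makes the supports locally finite. Finiteness of the columns makes each $p_j$ tend to zero at infinity. So $p$ is a profile, and it satisfies (P) because $\chi<1$.

\begin{lemma}\label{generic}
A profile satisfying {\rm(P)} can be perturbed, keeping the integrals $\int p_j\,\dd\mu$ and the active levels at every point, to a profile with the following properties.
\begin{itemize}
\item[\rm(G1)] At each $x$ the vectors $(p_j(x),\dd p_j(x))$ span $\R\oplus T_x^*\C$, even after any four levels are discarded.
\item[\rm(G2)] The map $x\mapsto(p_j(x))_j$ is injective.
\item[\rm(G3)] There is a locally finite family of open balls $Y_J$, $J<N$, such that on $Y_J$ the set of active levels is constant and contains $0,\dots,J$, and the active $p_j$ are linearly independent on $Y_J$.
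\end{itemize}
\end{lemma}

We fix such a profile from now on.

\subsection{Construction of the phases}\label{phases}

{\it Removing the current.}
The sections $u_j=\sqrt{p_j}\,\sigma_j/|\sigma_j|$ are smooth. Let $\alpha$ be their current. For real functions $\theta_j$, the sections $\ee^{\ii\theta_j}u_j$ have current $\alpha+\sum p_j\,\dd\theta_j$. This vanishes if
\begin{equation}
\sum_j\theta_jp_j=0,\qquad\sum_j\theta_j\,\dd p_j=\alpha,
\label{linear}
\end{equation}
as one sees by differentiating the first equation. The system (\ref{linear}) contains no derivatives of $\theta$. By (G1) it has smooth local solutions, and a partition of unity glues them into a global one. Absorbing this solution into $u_j$, we may assume $\alpha=0$.

Call $\theta$ {\it neutral} if it solves eqn. (\ref{linear}) with $\alpha=0$. Neutral phases change neither the amplitudes nor the current. They remain neutral after multiplication by any smooth function, so they can be localised at will.

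\medskip\noindent{\it Local neutral phases.}
Near a point $x$, let $A$ be a finite set of levels outside which all $p_j$ vanish. By (G1), the neutral vectors form a subbundle ${\cal N}$ of the trivial bundle with fibre $\R^A$, and ${\cal N}_x$ projects onto any four coordinates. This has two consequences on a small enough neighbourhood of $x$.
\begin{itemize}
\item[(N1)] There is a neutral $\zeta$ such that the covectors $\dd(\zeta_l-\zeta_k)$, for ordered pairs $k\ne l$ in $A$, are nonzero and pairwise distinct at every point.
\item[(N2)] Given $i\ne j$ in $A$, there are neutral $\xi,\zeta$ with $\xi_j-\xi_i=1$ and $\zeta_j=\zeta_i$, such that $\dd(\zeta_l-\zeta_k)$ is nowhere zero for every other pair $\{k,l\}\subset A$.
\end{itemize}
For (N1), choose $\eta\in{\cal N}_x$ whose differences $\eta_l-\eta_k$ are nonzero and distinct. Each of these conditions involves at most four coordinates, so it excludes only a hyperplane of ${\cal N}_x$. Extend $\eta$ to a section, and multiply it by a coordinate function that vanishes at $x$. For (N2), do the same in the subbundle $\{\eta_i=\eta_j\}$, asking only that the other differences be nonzero. The section $\xi$ exists because the functional $\eta_j-\eta_i$ is nonzero on ${\cal N}_x$.

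\medskip\noindent{\it Cells.}
Choose a locally finite family of disjoint, relatively compact open sets that cover $\C$ up to a null set. They are of three kinds:
\begin{itemize}
\item for each pair $i<j$, a {\it control cell} $W_{ij}$, which is a coordinate box with closure in $Y_j$ on which (N2) holds for $i,j$;
\item for each $J$, a {\it test cell}, which is a ball in $Y_J$ on which (N1) holds;
\item {\it ordinary cells}, on which (N1) holds.
\end{itemize}
To obtain the ordinary cells, take a locally finite cover by small balls. From each ball remove the closures of the earlier balls and of all control and test cells.

Enumerate the cells as $W_1,W_2,\dots$, with their finite sets of levels $A_1,A_2,\dots$. On a cell in $Y_J$ we may take this set to be the set of active levels. Put
\[
r_{ij}=\int_{W_{ij}}\sqrt{p_ip_j}\,\dd\mu>0,\qquad
\delta_a=2^{-a-1}\min\{r_{kl}:k<l\mbox{ in }A_a\}.
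\]
In each $W_a$ choose a compactly supported cutoff $\beta$, equal to one on a nonempty open set $W_a'$ with $\mu(W_a\setminus W_a')<\delta_a/2$. We now define $s_j=\ee^{\ii\theta_j}u_j$ cell by cell. We use the Riemann--Lebesgue lemma in the following form: if $\dd\varphi$ is nowhere zero, then $\int f\ee^{\ii t\varphi}\,\dd\mu\to0$ as $t\to\infty$, uniformly for $f$ in a compact subset of $L^1$.

On an ordinary or test cell take $\theta=t\beta\zeta$. Since $|\bar s_ks_l|\le1/2$ for $k\ne l$, for large $t$ we have
\begin{equation}
\Big|\int_{W_a}\bar s_ks_l\,\dd\mu\Big|\le\delta_a\qquad(k\ne l).
\label{small}
\end{equation}
On a test cell, the functions $\bar s_ks_l$ with $k\ne l$ in $A_a$ have fixed nonzero norms in $L^2(W_a')$. By (N1), their inner products with one another and with the $p_j$ tend to zero. We take $t$ so large that they are linearly independent modulo the span of the $p_j$.

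On a control cell $W_a=W_{ij}$ write $\bar u_iu_j=\sqrt{p_ip_j}\,\ee^{\ii\gamma}$. Let $\tau:W_a\to(0,2\pi)$ be the increasing function of the first coordinate that pushes $\sqrt{p_ip_j}\,\mu$ forward to a uniform measure. For complex $z$ with $|z|\le1/2$ put
\[
\varphi_z=\tau+2\arg(1+z\ee^{-\ii\tau})-\gamma.
\]
By the mean value property of holomorphic functions,
\[
\int_{W_a}\bar u_iu_j\,\ee^{\ii\varphi_z}\,\dd\mu
=\frac{r_{ij}}{2\pi}\int_0^{2\pi}\frac{\ee^{\ii\tau}+z}{1+\bar z\ee^{\ii\tau}}\,\dd\tau=r_{ij}z.
\]
Take $\theta=\beta(\varphi_z\xi+t\zeta)$. Then $\theta_j-\theta_i=\beta\varphi_z$, so
\begin{equation}
\Big|\int_{W_a}\bar s_is_j\,\dd\mu-r_{ij}z\Big|\le\delta_a.
\label{control}
\end{equation}
Fix $t$ so large that eqn. (\ref{small}) holds for all other pairs and all $z$.

\medskip\noindent{\it Exact orthogonality.}
We now have smooth sections with amplitudes $p_j$ and zero current. They depend on a parameter ${\bf z}=(z_{ij})_{i<j}$ in a product $\Delta$ of closed discs of radius $1/2$. By eqns. (\ref{small}) and (\ref{control}),
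\[
\int_\C\bar s_is_j\,\dd\mu=r_{ij}\big(z_{ij}+\varepsilon_{ij}({\bf z})\big).
\]
Here $\varepsilon_{ij}$ is a series over the cells. Its $a$--th term is bounded by $2^{-a-1}$ and depends continuously on at most one coordinate of ${\bf z}$. So ${\bf z}\mapsto(-\varepsilon_{ij}({\bf z}))$ maps the compact convex set $\Delta$ to itself, continuously for the product topology. By the Schauder--Tychonoff theorem it has a fixed point. At that point the $s_j$ are orthonormal.

\subsection{Quantum observables from classical functions}

Let $\Phi$ be the map (\ref{map}) defined by these sections. Property (D1) follows from eqn. (\ref{current}), (D2) from eqn. (\ref{point}), (D3) from orthonormality, and (D5) from (P). The map is an immersion by (D1) and is injective by (G2). If $\Phi(x_r)$ converges, then some $p_j(x_r)$ stays away from zero, so the $x_r$ stay in a compact set. Hence $\Phi$ is an embedding with closed image.

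Suppose finally that $\langle F\rangle=\sum F_{kl}\bar s_ks_l$ vanishes identically. The test cell in $Y_J$ shows that $F_{kl}=0$ for all distinct levels $k,l$ active there. Then (G3) shows that the corresponding $F_{kk}$ vanish too. As $J$ is arbitrary, $F=0$. This proves (D4) and completes the proof of theorem \ref{main}. \hfill$\square$

\medskip
The sum defining $\langle F\rangle$ is locally finite, so the last argument applies to every infinite matrix, bounded or not. In particular, $\hat H$ is the only matrix whose classical function is $h$. The independence of the products $\bar s_ks_l$ on $Y_J$ also shows that every finite matrix equals $\int f\,\Pi_x\,\dd\mu$ for some smooth $f$ of compact support.

\section{Examples of classical limits}\label{exam}

\subsection{Which phase spaces occur}

\begin{corollary}\label{spaces}
{\rm(a)} Fix a quantum system with $N=\infty$. A connected symplectic manifold is the phase space of a dequantisation of it if and only if it is prequantisable and has infinite volume.

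{\rm(b)} Fix a spin with $\hat H=J_z$ and $N<\infty$ states. Every compact connected prequantisable manifold with $5n+7\le N$ is the phase space of a dequantisation of it.

{\rm(c)} Any finite number of prequantisable classical systems of infinite volume, of any dimensions, are dequantisations of a single quantum system.
\end{corollary}

\begin{proof}
For $N=\infty$, conditions (C2) and (C3) hold on a prequantisable manifold whenever
\begin{equation}
h>E_n,\qquad\mu\{h<E\}<\#\{j:E_j<E\}\quad\mbox{for all }E>E_0.
\label{count}
\end{equation}
This follows from eqn. (\ref{easy}) and integration in $E$.

In (a), necessity is part of theorem \ref{main}. For sufficiency take a smooth proper function $f\ge0$. Put $h=\kappa\circ f$, where $\kappa$ is smooth, strictly increasing and so large that $\#\{j:E_j<\kappa(t)\}>n+\mu\{f\le t+1\}$ for all $t\ge0$. Then eqn. (\ref{count}) holds.

In (c), each $h$ is bounded below and each $\mu\{h<E\}$ is finite. So we can choose $E_j\to\infty$ slowly enough that eqn. (\ref{count}) holds for all the systems.

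In (b), normalise $\mu(\C)=N$ and take a nonconstant $h$ with mean zero and $|h|\le\delta$. The left side of (C2) equals $NE_+$ for $|E|\ge\delta$, and differs from it by at most $N\delta$ otherwise. Since $NE_+<\sum_j(E-E_j)_+$ on $(E_0,E_{\rm top})$, both (C2) and eqn. (\ref{easy}) hold for small $\delta$.
\end{proof}

\subsection{The harmonic oscillator}

Let $\hat H$ be the isotropic oscillator of unit frequency in $n$ dimensions, and let $\C=\R^{2n}$ with its usual measure. The standard coherent states satisfy (D1)--(D3) with $h_0=(|q|^2+|p|^2+n\hbar)/2$. So $h_0$ obeys the weak form of (C2), and every smooth $h>h_0$ obeys (C1)--(C3). Thus the linear oscillator with $n=2$ dequantises to the nonlinear system $h_0+\delta+q_1^2q_2^2$, for any $\delta>0$.

There are also restrictions. For $n=1$, the system $h=c+\Omega(q^2+p^2)/2$ with $\Omega>0$ is a dequantisation if and only if $c>\hbar/2$ and $\Omega\ge1$. Sufficiency has just been shown. Conversely, (C3) requires $c>\hbar/2$, and the two sides of (C2) grow like $E^2/2\hbar\Omega$ and $E^2/2\hbar$.

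\subsection{A topological obstruction}

If $\C$ contains a closed symplectic submanifold $M$ of dimension $2r$, then (C3) implies
\[
\max_Mh>E_r.
\]
Otherwise $\sigma_0,\dots,\sigma_{r-1}$ would have no common zero on $M$. The Euler class $c_1(L)^r$ of $L^{\oplus r}$ would then vanish on $M$, contradicting $\int_M\omega^r\ne0$.

This obstruction is not detected by (C1) and (C2). Let $N=\infty$ and $E_0<E_1$, and let $\C=S^2\times\R^2$, with a sphere of area $2\pi\hbar$. Let $h$ be an increasing function of the squared radius in $\R^2$, with minimum in $(E_0,E_1)$. If $h$ grows steeply enough, the second inequality in eqn. (\ref{count}) holds, and hence so does (C2). But $M=S^2\times\{0\}$ rules out a dequantisation.

\subsection{The limit $\hbar\to0$}\label{limit}

Theorem \ref{main} concerns one value of $\hbar$. We now show that the exact properties (D1), (D3) and (D4) are compatible with the usual classical limit.

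\begin{theorem}\label{semi}
Let $(\C,\omega)$ be compact and connected, with a prequantum bundle $L$ for $\hbar=1$. Put $N_k=\int_\C{\rm ch}(L^k)\,{\rm td}(\C)$, and let $\mu_k$ be the Liouville measure scaled to mass $N_k$. For all large $k$ there are embeddings $\Phi_k:\C\to{\bf CP}^{N_k-1}$ that satisfy {\rm(D1)}, {\rm(D3)} and {\rm(D4)} with $\hbar=1/k$ and $\mu=\mu_k$, and have the following property. For smooth $f,g$, the operators $T_k(f)=\int f\,\Pi_x\,\dd\mu_k$ satisfy
\begin{equation}
\begin{gathered}
\|T_k(f)\|\to\sup|f|,\qquad\langle T_k(f)\rangle\to f\ \mbox{uniformly},\\
\|T_k(f)T_k(g)-T_k(fg)\|=O(1/k),\\
\|k[T_k(f),T_k(g)]-\ii T_k(\{f,g\})\|=O(1/k).
\end{gathered}
\label{corr}
\end{equation}
\end{theorem}

The new ingredient is an approximation lemma at fixed $\hbar$.

\begin{lemma}\label{approx}
Let $\C$ be compact and connected, and let $(n+1)(8n+5)\le N<\infty$. Let $\Psi:\C\to\Q$ be an embedding defined by sections of a prequantum bundle and satisfying {\rm(D3)}. Then $\Psi$ is a uniform limit of embeddings that satisfy {\rm(D1)}, {\rm(D3)} and {\rm(D4)}.
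\end{lemma}

\begin{proof}[Proof of theorem \ref{semi}]
Fix a compatible almost complex structure, with Riemannian volume $\dd v$, a constant multiple of the Liouville measure. Let $s_j$ be an orthonormal basis of the low--lying eigenspace of the renormalised Bochner Laplacian on $L^k$. We use the following known facts, valid for large $k$.
\begin{itemize}
\item There are $N_k$ such sections, and they define an embedding $\Psi_k$ in ${\bf CP}^{N_k-1}$. The function $\rho_k=\sum|s_j|^2$ has an expansion $k^n(b_0+b_1/k+\dots)$ in $C^\infty$, where $b_0$ is a positive constant \cite{MM}.
\item The operators $T_k^0(f)=\int f\,\Pi_{\Psi_k(x)}\,\rho_k\,\dd v$ are the transposed Toeplitz matrices. In our sign conventions they satisfy eqn. (\ref{corr}), with expectation values taken along $\Psi_k$ \cite{ILMM}.
\end{itemize}
Orthonormality gives $T_k^0(1)={\bf 1}$, so $\|T_k^0(f)\|\le\sup|f|$.

The measures $\rho_k\,\dd v$ and $\mu_k$ have equal mass. Write their ratio as $1+a_k$, so that $a_k=a/k+O(k^{-2})$ in $C^\infty$ for a fixed function $a$. Apply Moser's construction, using the gradient vector field with divergence $a_k$. It gives diffeomorphisms $\phi_k$, isotopic to the identity, and a fixed smooth vector field $X$, such that
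\[
\phi_k^*(\rho_k\,\dd v)=\mu_k,\qquad f\circ\phi_k^{-1}=f+Xf/k+O(k^{-2})
\]
uniformly on $\C$ for each smooth $f$.

The embedding $\Psi_k\circ\phi_k$ satisfies (D3). It is defined by sections of $\phi_k^*L^k$, which is isomorphic to $L^k$ as a Hermitian bundle. By lemma \ref{approx}, choose $\Phi_k$ satisfying (D1), (D3) and (D4), whose projectors are within $k^{-2}/N_k$ of those of $\Psi_k\circ\phi_k$. Then
\[
T_k(f)=T_k^0(f)+k^{-1}T_k^0(Xf)+O(k^{-2})
\]
in operator norm. So eqn. (\ref{corr}) passes from $T_k^0$ to $T_k$.
\end{proof}

\section{Physical discussion}\label{phys}

By (D1) and (D2), the Schr\"odinger action restricted to paths in $\Phi(\C)$ is the classical action of $(\C,\omega,h)$, as in Klauder's weak correspondence principle \cite{KLAUDER}. Theorem \ref{main} says exactly what the quantum system fixes about such a classical description. It bounds the amount of phase space available at each energy, and it bounds the topology available near the ends of the spectrum. For $N=\infty$ it does not even fix the number of degrees of freedom. Corollary \ref{spaces} is thus a strong form of the non--uniqueness anticipated in refs. \cite{VAFA, ISIDRO}.

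Condition (D5) excludes families that contain the vacuum, such as the standard coherent states. For $N=\infty$ this affects only borderline cases. Suppose a smooth map satisfies just (D1)--(D3). By section \ref{nec}, the weak form of (C2) holds, and each $x$ has a level $i$ with $s_i(x)\ne0$ and $E_i\le h(x)$. Together with section \ref{state}, this shows that $h+\delta$ satisfies (C1)--(C3) for every $\delta>0$. So (D4), (D5) and embeddedness cost only an arbitrarily small shift of the energy.

We have used the submanifold form of the proposal of ref. \cite{ISIDRO}. That paper also describes $\Q$ as a fibre bundle over $\C$, and in particular as a trivial bundle over ${\bf CP}^n$. This last statement cannot be taken literally. For $N=\infty$ the real cohomology of $\Q$ is a polynomial ring. A global section would make the cohomology of $\C$ inject into it, whereas $[\omega]$ is nonzero and nilpotent when $\C$ is compact. Moreover, by (C1) a compact phase space can return only a finite--dimensional Hilbert space. The compact examples of ref. \cite{ISIDRO} therefore belong under corollary \ref{spaces}(b) and theorem \ref{semi}, which extend them to all compact prequantisable manifolds.

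The results have some limitations. As in ref. \cite{ISIDRO}, no condition is placed on the metric induced on $\C$, and our embeddings oscillate rapidly. The submanifold $\Phi(\C)$ need not be invariant under the Schr\"odinger flow. Theorem \ref{semi} reproduces a given $h$ only in the limit $k\to\infty$. Finally, some lower bound on $N$ is needed for an embedding to exist, but we do not claim that $5n+7$ is optimal.

\section{Mathematical discussion}\label{math}

\subsection{Smooth square roots: proof of lemma \ref{root}}

The closure properties follow from the Leibniz and chain rules. For any smooth $\rho\ge0$, the function $\ee^{-1/\rho}$, extended by zero, lies in $\Sq$. So a partition of unity $\rho_a$ can be replaced by $\ee^{-1/\rho_a}/\sum_b\ee^{-1/\rho_b}$, and this also yields cutoffs.

Let $f\in\Sq$. On $\{f>0\}$, each derivative of $\sqrt f$ is a linear combination of terms $f^{1/2-r}\,\partial^{\gamma_1}f\cdots\partial^{\gamma_r}f$. Each such term is locally $O(f^{1/4})$. Since $f$ vanishes to infinite order at its zeros, these derivatives extend by zero to differentiable functions, with derivative zero on $\{f=0\}$. Hence $\sqrt f$ is smooth. \hfill$\square$

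\subsection{Locally finite couplings: proof of lemma \ref{couple}}

We argue with the piecewise linear function $D=U_\nu-U_m$, in the manner of Chacon and Walsh \cite{CW}. A {\it move} takes an atom $e$ of $m$, atoms $a\le e\le b$ of $\nu$, and a number $t>0$. It subtracts $t\delta_e$ from $m$. It subtracts from $\nu$ the measure on $\{a,b\}$ with mass $t$ and barycentre $e$, and adds that measure to row $e$ of $\pi$. A move lowers $D$ by a nonnegative tent function supported in $[a,b]$. We allow only moves that keep $m$, $\nu$ and $D$ nonnegative, so the hypotheses of the lemma persist. It suffices to find a sequence of moves in which every atom disappears after finitely many steps.

\medskip\noindent{\it Any atom $e$ of $m$ can be removed in finitely many moves.}
Since $D\ge0$ just to the right of $e$, the measure $\nu$ has an atom $a\le e$. It also has an atom $b\ge e$. This is clear if its mass is infinite. In the finite case it follows from $D(E)=\int(t-E)_+\,\dd(\nu-m)\ge0$ just to the left of $e$.

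Take the nearest such atoms $a,b$, and the largest $t$ that keeps $m$ and $\nu$ nonnegative. The new $D$ is unchanged outside $(a,b)$. It is concave on $[a,b]$, since $\nu$ has no mass in $(a,b)$. Hence it is nonnegative. The move deletes one of the atoms $e,a,b$. Repeat it while $e$ survives. The total mass removed is bounded by the original mass of $e$, so $b$ stays bounded. Only finitely many atoms can be deleted, and the process stops.

In the finite case we remove all atoms of $m$ in this way. This exhausts $\nu$ as well, because the masses are equal.

\medskip\noindent{\it In the infinite case, the lowest atom $a$ of $\nu$ can be removed in finitely many moves.}
Suppose first that $D(z)=0$ for some $z>a$. Remove all atoms of $m$ below $z$. As $D$ can only decrease, we then have $U_\nu(z)=D(z)=0$, so $a$ has disappeared.

Otherwise $D>0$ on $(a,\infty)$. Let $e$ be the lowest atom of $m$; then $e\ge a$ because $D\ge0$. Let $b$ be the lowest atom of $\nu$ with $b\ge2e-a$, and make the move with the largest allowed $t$. If $e=a$, the tent is zero. If $e>a$, the ratio of $D$ to the tent attains a positive minimum in $(a,b)$, since it is constant near $a$ and tends to infinity at $b$. So the move either deletes one of $a,e,b$, or creates a zero of $D$ to the right of $a$, which is the case already treated.

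Repeat. By the choice of $b$, at least half of each $t$ is taken from $a$. So the total mass removed is bounded. Since $m$ and $\nu$ have infinite mass, $e$ and $b$ stay bounded, and the process stops.

Removing alternately the lowest atom of $m$ and the lowest atom of $\nu$ proves the lemma. \hfill$\square$

\subsection{General position: proof of lemma \ref{generic}}

In a small neighbourhood of $y_J$, choose a point where the number of active levels is largest. On a small ball $Y_J$ around it the active set is constant and contains $0,\dots,J$, and $h$ is nonconstant. These balls can be taken to form a locally finite family.

For a finite set $A$ of levels, not all of the same energy, put
\[
V_A=\Big\{v\in\R^A:\sum v_j=\sum E_jv_j=0\Big\},\qquad\dim V_A=|A|-2.
\]
We add to $p$ a locally finite sum of terms $fv$ with $v\in V_A$. Here $f$ is smooth, has integral zero, and has compact support in a region where all levels of $A$ are active. We use two families of pairs $(f,A)$.

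For the first, cover $\C$ by the interiors of closed coordinate balls $B$, whose slight enlargements form a locally finite family. Choose them so that on each enlargement a fixed set $A_B$ of $K$ levels, not all of the same energy, is active. With $A_B$ use functions $f_{B,0},\dots,f_{B,2n}$. The function $f_{B,0}$ equals one on $B$ and is less than one elsewhere. The others equal the coordinates on $B$.

For the second, let $A$ be the active set of $Y_J$. Choose distinct points $x_1,\dots,x_{|A|}\in Y_J$ with $h(x_1)\ne h(x_2)$. With $A$ use functions $f_{J,r}$ supported in $Y_J$ such that $f_{J,r}(x_s)=\delta_{rs}$.

Choose the coefficients $v$ independently and uniformly at random, in balls so small that $\sum|fv_j|\le p_j/2$ for every $j$. The result is a profile with the same integrals and active sets. In particular each $p_j$ stays in $\Sq$, since it is unchanged near each of its zeros. We show that each of countably many bad events has probability zero, in each case holding the unrelated coefficients fixed.

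(G1). Fix $B$ and four levels to discard. The projection of $V_{A_B}$ to the remaining coordinates has rank at least $K-6=4n+1$. So $V_{A_B}$ projects onto $\R^S$ for some set $S$ of $4n+1$ remaining levels. At an interior point $x$ of $B$, consider the $(2n+1)\times(4n+1)$ matrix with columns $(p_j(x),\dd p_j(x))$, $j\in S$. It is a surjective affine function of the coefficients of the $f_{B,r}$. Matrices of deficient rank form finitely many submanifolds of codimension at least $2n+1>\dim\C$. By parametric transversality, almost surely they are avoided at all such $x$.

(G2). Any two distinct points are separated by some $f=f_{B,r}$. On the $4n$--dimensional manifold $\{(x,y):f(x)\ne f(y)\}$, the equation $p(x)=p(y)$ determines the coefficient of $f$ as a smooth function of $(x,y)$. As $\dim V_{A_B}=4n+5$, the coefficients so obtained form a null set.

(G3). The determinant $\det(p_j(x_s))_{j\in A,\,s}$ is a polynomial in the coefficients of the $f_{J,r}$. As these range over $V_A$, each vector $p(x_s)$ ranges independently over a coset of $V_A$. The first two cosets span $\R^A/V_A$, because $h(x_1)\ne h(x_2)$. So the vectors can be made a basis, and the polynomial is not identically zero. \hfill$\square$

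\subsection{Exact coherent states: proof of lemma \ref{approx}}

We combine a degree argument with a spiral of Nash's type \cite{NASH}, as in Gromov's $h$--principle \cite{GROMOV}. The linear system (\ref{linear}) then gives an exact solution in one step.

\medskip\noindent{\it A stable form of {\rm(D3)}.}
Taking the trace of (D3) gives $\mu(\C)=N$. For traceless Hermitian $b$ put $\Psi_b=\ee^b\Psi$ and
\[
M(b)=\int\Pi_{\Psi_b(x)}\,\dd\mu-{\bf 1}.
\]
This matrix is traceless and Hermitian. We have $M(0)=0$ and
\[
\Tr\big(b\,\dd M_0(b)\big)=2\int\big(\langle b^2\rangle_x-\langle b\rangle_x^2\big)\,\dd\mu.
\]
If the right side vanishes, every $\Psi(x)$ is an eigenstate of $b$. The eigenvalue is constant because $\C$ is connected, and these states span $\Hs$, so $b=0$. Hence $\Tr(bM(b))>0$ on the boundary of every sufficiently small ball ${\cal B}$ about zero. By Brouwer's theorem, any continuous family of maps $\Phi_b$, $b\in{\cal B}$, that is uniformly close enough to $\Psi_b$ has a member satisfying (D3).

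\medskip\noindent{\it Preparations.}
Put $d=4n+1$ and choose an embedding $y:\C\to\R^d$. Choose disjoint sets $S_0,\dots,S_n$ of $2d+1$ indices each, with union $S$. Apply transversality to the transitive action of $U(N)$. For a generic orthonormal basis, at most $n$ components of $\Psi$ vanish at any point. So there is a partition of unity $\chi_0,\dots,\chi_n$ such that no component in $S_a$ vanishes on the support of $\chi_a$.

The projective subspace spanned by the basis vectors in $S$ has real codimension $2(N-|S|)\ge4n+4$. The complex secant and tangent lines of $\Psi(\C)$ sweep out sets of dimension at most $4n+2$. For a generic basis the subspace misses them, so the components outside $S$ already define an embedding. Fix ${\cal B}$ so small that this property and the nonvanishing on the supports of the $\chi_a$ hold for all $\Psi_b$.

Now perturb $\Psi$ slightly in $C^1$, keeping these two properties and the strict inequality on $\partial{\cal B}$, so that its projectors at some $N^2$ points form a basis of the operators on $\Hs$. This is possible because the relevant determinant is real analytic and not identically zero on $\Q^{N^2}$. The basis property passes to all $\Psi_b$ and to all uniformly close maps, and it implies (D4).

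\medskip\noindent{\it The spiral.}
Let $s_j$ be the normalised sections defining $\Psi_b$, and put $p_j=|s_j|^2$. Let $v_{ar},v'_{ar}$, $1\le r\le d$, be an orthonormal basis of the vectors in $\R^{S_a}$ with zero sum. For large $\lambda$ put
\[
p^\lambda=p+\lambda^{-1/2}\sum_{a,r}\chi_a\big(v_{ar}\cos\lambda y_r+v'_{ar}\sin\lambda y_r\big),
\qquad u_j=(p_j^\lambda/p_j)^{1/2}s_j.
\]
The ratio $p_j^\lambda/p_j$ is taken to be one where $p_j=0$, since $p_j$ is unperturbed near such points. All estimates below are uniform on $\C\times{\cal B}$.

The current of the $u_j$ is $\alpha=\sum(p_j^\lambda/p_j)\im(\bar s_j\nabla s_j)$, which is $O(1)$. For a tangent vector $X$,
\[
\lambda^{-1/2}\,\dd p^\lambda(X)=R(X)+O(\lambda^{-1/2})|X|,\qquad
|R(X)|^2=\Big(\sum_a\chi_a^2\Big)|\dd y(X)|^2,
\]
where $R(X)\in\R^S$ has zero sum. On the other hand, $\sum_{j\in S}p_j^\lambda=\sum_{j\in S}p_j$ is bounded below by a positive constant. So the linear map
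\[
(t,X)\mapsto\big(t\,p_j^\lambda+\lambda^{-1/2}\,\dd p_j^\lambda(X)\big)_{j\in S}
\]
is bounded below, uniformly for large $\lambda$. Its adjoint therefore has a uniformly bounded right inverse. Hence the system (\ref{linear}) for $p^\lambda$ has a solution $\theta\in\R^S$ of least norm, which is smooth in $(x,b)$ and is $O(\lambda^{-1/2})$.

Put $\theta_j=0$ for $j\notin S$. The sections $\ee^{\ii\theta_j}u_j$ have zero current, so they define maps $\Phi_b$ satisfying (D1). These maps are embeddings, since the components outside $S$ are unchanged. They converge uniformly to $\Psi_b$ as $\lambda\to\infty$. For large $\lambda$ they all satisfy (D4), and one of them satisfies (D3). The ball ${\cal B}$ and the perturbation of $\Psi$ were arbitrarily small, so the lemma follows. \hfill$\square$

\end{document}
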